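# Parameterized Picard–Vessiot extensions and specialization of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillet, Gorchinskiy and Ovchinnikov proved that a linear differential system with parameters has a parameterized Picard–Vessiot extension whenever the constants are relatively differentially closed in the base field. We give a short, self-contained proof in the original generality, where the derivations need neither commute nor act faithfully. We solve the system with a generic initial point, specialize that point, and exclude new constants by counting dimensions. The only finiteness theorem used is Dickson's lemma.

*Keywords:* differential algebra, parameterized differential Galois theory, specialization. *MSC:* 12H05, 12H20, 13P10.

## 1. Introduction

The Galois group of a linear differential system is defined by means of a Picard–Vessiot extension, a field generated by a fundamental solution matrix and having no new constants. Such a field exists when the constants are algebraically closed [Ko], but not in general [Se]. If the system depends on parameters, one also adjoins the derivatives of the solutions with respect to them. This gives the parameterized Picard–Vessiot (PPV) extensions of Cassidy and Singer [CS], who constructed them over differentially closed constants.

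That assumption excludes most fields of functions. Gillet, Gorchinskiy and Ovchinnikov [GGO] showed that the constants $k$ need only be *relatively* differentially closed in the base field $K$. The purpose of this paper is to prove their theorem by elementary algebra.

The equation $\partial_xy=(t/x)y$ over $K=k(x)$, with $k=\mathbb Q(t)$, illustrates the approach. Introduce a new constant $x_0$ and take the solution $(x/x_0)^t$, which equals $1$ at $x=x_0$. Together with its $t$-derivatives, it generates over $K(x_0)$ a field with constants $k(x_0)$, a copy of $K$. Setting $x_0=1$ gives the PPV extension $K(x^t,\log x)$. In general, one must specialize infinitely many derivatives at once and show that no new constants appear.

We know of two earlier proofs. The one in [GGO] follows Deligne's method [De]. It develops differential Tannakian categories, identifies PPV extensions with differential fiber functors, and proves a faithful flatness theorem for differential Hopf algebroids. The one by León Sánchez and Nagloo [LN] extends the non-parameterized argument of Kamensky and Pillay [KP]. It uses differentially closed fields, parameterized D-varieties, quantifier elimination for an auxiliary two-sorted structure, and an interpretation of that structure's theory. It also covers nonlinear logarithmic equations, which we do not treat, but it assumes a fixed set of commuting derivations. Wibmer's elementary construction [Wi] proves a different statement, for one parameter and algebraically closed constants.

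Our proof uses no categories, groups, model theory or characteristic sets, and no earlier existence theorem for Picard–Vessiot extensions. It has three parts.

1. We construct a solution field whose constants are a copy of $K$. This is an algebraic version of the universal Taylor morphism (see [Um]), applied to the universal solution ring of [CS, Wi].
2. After one element is inverted, the ring generated by the solution and its derivatives has a monomial basis that is controlled by finitely many coefficients. Here we reprove a form of the structure theorem of Tressl [Tre] and Trushin [Tru], also used in [GGO, §6], and the usual Gröbner basis form of generic freeness.
3. We specialize the constants. The generic and specialized solutions satisfy the *same* system over $K$, so in a common overfield they differ by a constant matrix, as in the classical uniqueness proof [Ko]. Counting dimensions then excludes new constants.

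The plan of spreading out over a finitely generated subalgebra of $K$ and specializing is that of [GGO]. The saving comes from part 3. It needs no Hopf algebroid structure, so we may invert an element of the solution ring, and this makes the faithful flatness theorem unnecessary. It is essential that the system does not involve the constants being specialized. For the much harder situation in which it does, see [FW].

Section 2 states the results and Section 3 gives the definitions. Sections 4, 5 and 6 carry out the three parts above. The appendix proves the three standard facts that we need.

## 2. Statement of the main results

All fields have characteristic zero.

### 2.1. Non-parameterized case

A field $k$ is *existentially closed* in an extension $K$ if every finitely generated $k$-subalgebra of $K$ admits a $k$-homomorphism to $k$.

**Theorem 2.1** ([GGO, Theorem 2.2]). *If the constants of a differential field $(K,\partial)$ are existentially closed in $K$, then every finite-dimensional differential module over $K$ has a Picard–Vessiot extension.*

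This is the case $D_k=\Pi=0$ of the next theorem.

### 2.2. Parameterized case

The main theorem is the following. Its terms are defined in Section 3.

**Theorem 2.2** ([GGO, Theorem 2.5]). *Let $(K,D_K)$ be a parameterized differential field over $(k,D_k)$, with a splitting $\Pi$. Assume that*

**(H)** *every finitely generated $\Pi$-subalgebra of $K$ has a $k$-point,*

*as is the case when $(k,D_k)$ is relatively differentially closed in $(K,K\otimes_k\Pi)$. Then every finite-dimensional $D_{K/k}$-module over $K$ has a PPV extension.*

For completeness, we also derive the two practical criteria of [GGO].

**Theorem 2.3** (cf. [GGO, Theorem 2.8]). *A splitting satisfying* (H) *exists, and hence so do PPV extensions, in each of the following cases.*

1. *Some splitting $\Pi$ maps bijectively onto $D_k$, the field $K$ is the compositum of $k$ and $K_0=K^\Pi$, and $k_0=k^{D_k}$ is existentially closed in $K_0$.*
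2. *The map $D_{K/k}\to\operatorname{Der}_k(K)$ is bijective and $k$ is existentially closed in $K$.*

## 3. Differential rings and PPV extensions

This section restates the setting of [GGO, §3] in terms of operators.

### 3.1. Notation

- Rings are commutative with $1$.
- For a family $\Delta$ of derivations of $S$, the subring that they all annihilate is $S^\Delta$.
- Derivations act on matrices entrywise. We write $S[Z]$ and $F(Z)$ for the ring and the field obtained by adjoining the entries of $Z$.

### 3.2. Parameterized differential fields

A *differential field* $(K,D_K)$ consists of a field $K$, a finite-dimensional $K$-space $D_K$ with a Lie bracket, and a $K$-linear bracket-preserving map $D_K\to\operatorname{Der}(K)$, not necessarily injective, such that
$$[\xi,a\eta]=a[\xi,\eta]+\xi(a)\eta\qquad(\xi,\eta\in D_K,\ a\in K).\tag{1}$$

If $(K,D_K)$ is *parameterized* over $(k,D_k)$, then $k\subset K$ and there is a $K$-linear surjection $\pi:D_K\to K\otimes_kD_k$. Identify $D_k$ with $1\otimes D_k$. We use only the following parts of the definition.

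- The set $\pi^{-1}(D_k)$ is closed under brackets, $\pi$ preserves brackets on it, and each $\xi\in\pi^{-1}(D_k)$ acts on $k$ as $\pi(\xi)$.
- The space $\Delta:=D_{K/k}:=\ker\pi$ satisfies $K^\Delta=k$.

A *splitting* is a finite-dimensional $k$-subspace $\Pi\subset D_K$, closed under brackets, with $\pi(\Pi)=D_k$. It is denoted by $\widetilde D_k$ in [GGO]. The properties above give
$$[\Delta,\Delta]\subset\Delta,\qquad[\Pi,\Delta]\subset\Delta,\qquad[c\partial,\delta]=c[\partial,\delta]\quad(c\in k,\ \partial\in\Pi,\ \delta\in\Delta).\tag{2}$$

### 3.3. Differential algebras

A *$\Pi$-algebra* is a $k$-algebra $S$ with a $k$-linear bracket-preserving map $\Pi\to\operatorname{Der}(S)$ extending the action on $k$. It is *finitely generated* if finitely many elements and their iterated derivatives generate it over $k$.

**Definition 3.1.** A *$k$-point* of a $\Pi$-algebra $R$ is a pair $(f,s)$. Here $f:R\to k$ is a $k$-algebra homomorphism, $s:D_k\to\Pi$ is a $k$-linear bracket-preserving section of $\pi$, and
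$$f(s(\partial)a)=\partial f(a)\qquad(a\in R,\ \partial\in D_k).\tag{3}$$

In the language of [GGO, §§3.2–3.3], this is a morphism $(R,R\otimes_k\Pi)\to(k,D_k)$ of differential algebras over $(k,D_k)$. For $R\subset K$, the inclusion of $(R,R\otimes_k\Pi)$ in $(K,K\otimes_k\Pi)$ is strict. Relative differential closedness requires such a morphism for every differentially finitely generated subalgebra with strict inclusion, so it implies (H) by definition. Note that $s$ may depend on $R$.

A *$(\Delta,\Pi)$-algebra* is a $K$-algebra $S$ with a $K$-linear map $\Delta\to\operatorname{Der}(S)$ and a $k$-linear map $\Pi\to\operatorname{Der}(S)$. These maps must extend the actions on $K$ and take the three brackets
$$\Delta\times\Delta\to\Delta,\qquad\Pi\times\Delta\to\Delta,\qquad\Pi\times\Pi\to\Pi$$
to commutators. We regard $\Delta$ and $\Pi$ as separate sets of operators: the two actions are **not** required to agree on $\Delta\cap\Pi$.

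A *$D_K$-field* is a field $L\supset K$ with a $K$-linear bracket-preserving map $D_K\to\operatorname{Der}(L)$ extending the action on $K$.

**Lemma 3.2.** *For $s$ as in Definition 3.1, every $(\Delta,s(D_k))$-field is a $D_K$-field with the same action of $\Delta$.*

*Proof.* Since $D_K=\Delta\oplus(K\otimes_ks(D_k))$, the two actions extend to a $K$-linear map $\rho$ on $D_K$. By (1), the expression $[\rho\xi,\rho\eta]-\rho[\xi,\eta]$ is $K$-bilinear. It vanishes for $\xi,\eta\in\Delta\cup s(D_k)$, hence everywhere. ∎

### 3.4. Parameterized Picard–Vessiot extensions

Fix a $\Delta$-module $M$ over $K$ with basis $\mathbf m=(m_1,\dots,m_r)$, and write $\delta\mathbf m=-\mathbf mA_\delta$. The matrices $A_\delta$ depend $K$-linearly on $\delta\in\Delta$ and satisfy the integrability condition
$$A_{[\delta,\delta']}=\delta A_{\delta'}-\delta'A_\delta+A_{\delta'}A_\delta-A_\delta A_{\delta'}.\tag{4}$$

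A *fundamental matrix* is an invertible matrix $Y$ with $\delta Y=A_\delta Y$ for all $\delta\in\Delta$. Equivalently, $\mathbf mY$ is a horizontal basis. A *PPV extension* for $M$ is a $D_K$-field $L$ with $L^\Delta=k$ that is generated, as a $D_K$-field over $K$, by the entries of a fundamental matrix.

## 4. The generic solution

### 4.1. Construction

Let $C$ be a second copy of the $\Pi$-algebra $K$.

**Proposition 4.1.** *There is a $(\Delta,\Pi)$-field $E$ that contains $C$ as a $\Pi$-subalgebra, has a fundamental matrix $Y\in\operatorname{GL}_r(E)$, and satisfies $E^\Delta=C$.*

*Proof.* Let $\Pi$ act on $C\otimes_kK$ by the Leibniz rule. Adjoin an $r\times r$ matrix $X$ of free $\Pi$-indeterminates and put
$$P=(C\otimes_kK)\{X\}[1/\det X].$$
Thus a $\Pi$-homomorphism $P\to S$ is the same as a $\Pi$-homomorphism $C\otimes_kK\to S$ together with an element of $\operatorname{GL}_r(S)$. We regard $P$ as a $K$-algebra through the second factor.

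**Step 1. The action of $\Delta$.** Let $\Pi$ act on the $P$-module $W=\operatorname{Hom}_K(\Delta,P)$ by
$$(\partial\phi)(\delta)=\partial(\phi(\delta))-\phi([\partial,\delta]).$$
The right side is $K$-linear in $\delta$ by (1) and $k$-linear in $\partial$ by (2). This action satisfies the Leibniz rule over $P$, and it preserves brackets by the Jacobi identity. Hence $P\oplus W$, with $W^2=0$, is a $\Pi$-algebra.

The universal property gives a $\Pi$-homomorphism $P\to P\oplus W$ with
$$c\otimes a\mapsto(c\otimes a,\ \delta\mapsto c\otimes\delta a),\qquad X\mapsto(X,\ \delta\mapsto A_\delta X).$$
Its first component is the identity. Its second component makes each $\delta\in\Delta$ a derivation of $P$, depending $K$-linearly on $\delta$, with $\delta C=0$ and $\delta X=A_\delta X$. Its compatibility with $\Pi$ says that $\partial\delta-\delta\partial=[\partial,\delta]$ on $P$.

The derivations $\kappa_{\delta,\delta'}=\delta\delta'-\delta'\delta-[\delta,\delta']$ of $P$ kill $C\otimes_kK$, and they kill $X$ by (4). The Jacobi identity gives
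$$\partial\kappa_{\delta,\delta'}-\kappa_{\delta,\delta'}\partial=\kappa_{[\partial,\delta],\delta'}+\kappa_{\delta,[\partial,\delta']}.$$
So their common kernel is $\Pi$-stable, and therefore equals $P$. Thus $P$ is a $(\Delta,\Pi)$-algebra.

**Step 2. The initial condition.** Let $\varepsilon:P\to K$ be the $\Pi$-homomorphism with $\varepsilon(c\otimes a)=ca$ and $\varepsilon(X)=1$. Let $\theta$ range over all products of operators from $\Delta$, including the empty product, and put
$$I=\{g\in P:\ \varepsilon(\theta g)=0\text{ for all }\theta\}.$$
This is the largest $\Delta$-stable ideal contained in $\ker\varepsilon$. It is $\Pi$-stable, because $\varepsilon$ commutes with $\Pi$ and $\partial\theta-\theta\partial$ is a sum of products of operators from $\Delta$.

The prime ideal $\ker\varepsilon$ contains a prime minimal over $I$. That prime is $\Delta$-stable by Lemma A.1, so it equals $I$. Let $E=\operatorname{Frac}(P/I)$, and let $Y$ be the image of $X$. The fields $C$ and $K$ embed in $E$, and $C\subset E^\Delta$.

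**Step 3. The constants.** Let $z=g/h\in E^\Delta$, where $g,h\in P/I$ and $h\ne0$. Then $\theta g=z\,\theta h$ for all $\theta$. Replacing $(g,h)$ by a suitable $(\theta g,\theta h)$, we may assume that $\varepsilon(h)\ne0$. Since $\varepsilon(C)=K$, we may subtract an element of $C$ from $z$ and also assume that $\varepsilon(g)=0$.

Applying $\varepsilon$ to $h\,\theta g=g\,\theta h$ now gives $\varepsilon(\theta g)=0$ for all $\theta$. Hence $g=0$, and so $E^\Delta=C$. ∎

### 4.2. Matrix description of the derivatives

The following prolongation is standard (compare [GGO, §5.2]). Fix a $k$-basis $\partial_1,\dots,\partial_q$ of $\Pi$. Put $Z_0=Y$ and
$$Z_{n+1}=\begin{pmatrix}Z_n&0&\cdots&0\\ \partial_1Z_n&Z_n&&0\\ \vdots&&\ddots&\\ \partial_qZ_n&0&&Z_n\end{pmatrix}.$$
Apart from zeros, the entries of $Z_n$ are those of all $\partial_{i_1}\cdots\partial_{i_m}Y$ with $m\le n$. The determinant of $Z_n$ is a power of $\det Y$. Moreover,
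$$\delta Z_n=A^{(n)}_\delta Z_n\quad(\delta\in\Delta),\qquad\text{where }A_\delta^{(n)}\text{ has entries in }K.\tag{5}$$
This follows by induction from
$$\delta\partial_iZ_n=\big(\partial_iA^{(n)}_\delta+A^{(n)}_{[\delta,\partial_i]}\big)Z_n+A^{(n)}_\delta\,\partial_iZ_n.$$

## 5. Definability of the generic solution

Let $F=CK$ be the compositum in $E$. It is stable under $\Delta$ and $\Pi$. By Lemma A.2, $C$ and $K$ are linearly disjoint over $k$, so $F=\operatorname{Frac}(C\otimes_kK)$.

### 5.1. Derivatives of high order

**Lemma 5.1.** *There are an integer $N\ge0$, a nonzero $b\in E$, finite sets $T_N\subset T_{N+1}\subset\cdots\subset E$, and a finite set $S_1\subset F$ with the following properties.*

1. *The set $T=\bigcup_nT_n$ is algebraically independent over $F(Z_N)$.*
2. *For every $\Pi$-subalgebra $\mathcal O\subset F$ containing $S_1$, we have $b\in(\det Y)\,\mathcal O[Z_N]$ and*
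$$\mathcal O[Z_n,1/b]=\mathcal O[Z_N,1/b][T_n]\qquad(n\ge N).\tag{6}$$

*Proof.* List the entries of $Y$ as $y_1,\dots,y_{r^2}$. For an index $u=(\alpha,j)\in\mathbb N^q\times\{1,\dots,r^2\}$ and for $\gamma\in\mathbb N^q$, put
$$y_u=\partial_1^{\alpha_1}\cdots\partial_q^{\alpha_q}y_j,\qquad|u|=\alpha_1+\dots+\alpha_q,\qquad u+\gamma=(\alpha+\gamma,j).$$
Order the indices lexicographically by $(|u|,j,\alpha_1,\dots,\alpha_q)$. This is a well-ordering, and it is preserved by adding $\gamma$.

Let $e_i\in\mathbb N^q$ be the $i$-th unit vector. Since $\Pi$ is closed under brackets and preserves $k$, we have
$$\partial_iy_u-y_{u+e_i}\in\sum_{|v|\le|u|}k\,y_v.\tag{7}$$
In particular, the $y_u$ with $|u|\le n$ have the same $k$-span as the entries of $Z_n$.

Call $u$ *dependent* if $y_u$ is algebraic over $F(y_v:v<u)$, and *free* otherwise. By Lemma A.3, applied for each $j$, there is a finite set $U$ of dependent indices such that every dependent index lies in $U+\mathbb N^q$. For $u\in U$, clear denominators in the minimal polynomial of $y_u$. This gives a polynomial $p_u\in F[x_v:v\le u]$ with
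$$p_u(y)=0,\qquad b_u:=\frac{\partial p_u}{\partial x_u}(y)\ne0.$$
Choose $N$ with $|u|\le N$ for all $u\in U$. Let $S_1$ be the set of coefficients of the $p_u$, and put
$$b=\det Y\cdot\prod_{u\in U}b_u,\qquad T_n=\{y_w:\ w\text{ free},\ N<|w|\le n\}.$$
Property 1 holds by the definition of a free index. The assertion about $b$ is clear.

To prove (6), write $\mathcal O_{<w}=\mathcal O[y_v:v<w]$. By (7), $\partial_i\mathcal O_{<w}\subset\mathcal O_{<w+e_i}$. We claim that
$$b_u\,y_{u+\gamma}\in\mathcal O_{<u+\gamma}\qquad(u\in U,\ \gamma\ne0).\tag{8}$$
For $\gamma=e_i$, apply $\partial_i$ to $p_u(y)=0$ and use (7). To pass from $\gamma$ to $\gamma+e_i$, apply $\partial_i$ to (8), and use (7) together with $b_u\in\mathcal O_{<u+\gamma}$.

By (8), every dependent $w$ with $|w|>N$ satisfies $y_w\in\mathcal O_{<w}[1/b]$. Induction on $w$ now gives (6). ∎

### 5.2. A monomial basis

Let $z_1,\dots,z_m$ be the entries of $Z_N$, and put $z_0=1/b$.

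**Lemma 5.2.** *There are an $F$-linearly independent family $\Lambda$ of monomials in $z_0,\dots,z_m$ and a finite set $S_2\subset F$ such that the following hold for every subring $\mathcal O\subset F$ containing $S_2$.*

1. *The family $\Lambda$ is an $\mathcal O$-basis of $\mathcal O[Z_N,1/b]$.*
2. *Let $\Lambda_d$ consist of the members of $\Lambda$ that do not involve $z_0$ and have degree at most $d$. Then every monomial of degree at most $d$ in $z_1,\dots,z_m$ lies in the $\mathcal O$-span of $\Lambda_d$.*

*Proof.* Order the exponents $\alpha\in\mathbb N^{m+1}$ lexicographically by
$$(\alpha_0,\ \alpha_1+\dots+\alpha_m,\ \alpha_1,\dots,\alpha_m).$$
This is a well-ordering compatible with addition. Call $\alpha$ *reducible* if $z^\alpha$ is an $F$-linear combination of monomials with smaller exponents. Let $\Lambda$ be the family of $z^\alpha$ with $\alpha$ not reducible. It is linearly independent over $F$.

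By Lemma A.3, every reducible exponent lies in $V+\mathbb N^{m+1}$ for some finite set $V$ of reducible exponents. Choose a reducing relation for each element of $V$, and let $S_2$ be the set of their coefficients. Multiplying these relations by monomials reduces every reducible exponent with coefficients in $\mathcal O$.

By induction, each $z^\alpha$ is an $\mathcal O$-linear combination of members of $\Lambda$ with exponents at most $\alpha$. This proves assertion 1. Assertion 2 follows because the exponents with $\alpha_0=0$ and degree at most $d$ form an initial segment. ∎

### 5.3. Denominators

**Lemma 5.3.** *Let $C$ and $K$ be any two subfields of a field that are linearly disjoint over a common subfield $k$, and let $S\subset CK$ be finite. There are a finitely generated $k$-algebra $R_0\subset C$ and a nonzero $\beta\in R_0\otimes_kK$ such that $S\subset(R_0\otimes_kK)[1/\beta]$ and $(f\otimes\mathrm{id})(\beta)\ne0$ for every $k$-homomorphism $f:R_0\to k$.*

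*Proof.* Choose a common denominator $\beta=\sum c_i\otimes a_i$ for $S$, where the $a_i$ are linearly independent over $k$ and $c_1\ne0$. Generate $R_0$ by the $c_i$, by $1/c_1$, and by the elements of $C$ that occur in the numerators. Then $f(c_1)\ne0$, so $\sum f(c_i)a_i\ne0$. ∎

## 6. Proofs of the main results

### 6.1. Proof of Theorem 2.2

**Step 1. Specialization.** Apply Lemma 5.3 to $S=S_1\cup S_2$. Let $R\subset C$ be the $\Pi$-algebra generated by $R_0$. As $C$ is a copy of $K$, hypothesis (H) provides a $k$-point $(f,s)$ of $R$. Put
$$J=\ker f,\qquad\mathcal O=(R\otimes_kK)[1/\beta]\subset F,\qquad B=\mathcal O[Z_0,Z_1,\dots][1/b]\subset E.$$
Both $\mathcal O$ and $B$ are stable under $\Delta$ and $\Pi$. Since $(f\otimes\mathrm{id})(\beta)\ne0$, we have $\mathcal O/J\mathcal O=K$.

By Lemma 5.1, $B$ is the polynomial ring in $T$ over $\mathcal O[Z_N,1/b]$. By Lemma 5.2, it is therefore a nonzero free $\mathcal O$-module. Hence $B/JB=B\otimes_{\mathcal O}K\ne0$.

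The ideal $JB$ is stable under $\Delta$, which kills $J$. It is stable under $s(D_k)$ by (3). By Lemma A.1, a prime $\mathfrak p$ minimal over $JB$ is stable under both. Lemma 3.2 makes
$$L_1=\operatorname{Frac}(B/\mathfrak p)$$
a $D_K$-field.

Denote reduction modulo $\mathfrak p$ by a bar, and regard $\bar\Lambda_d$ and $\bar T_n$ as families indexed by $\Lambda_d$ and $T_n$. Reduction is $K$-linear, commutes with $\Delta$, and maps $\mathcal O$ onto $K$. Since $\det Y$ is a unit of $B$, each $\bar Z_n$ is an invertible solution of (5). Reducing (6) gives
$$K(\bar Z_n)=K(\bar Z_N,\bar T_n)\quad(n\ge N),\qquad L_1=K(\bar Z_N,\bar T).\tag{9}$$

**Step 2. Comparison with the generic solution.** Each $\delta\in\Delta$ acts on $E\otimes_KL_1$ by the Leibniz rule. Divide this ring by a minimal prime and take the fraction field $\Omega$. By Lemma A.1, the derivations descend to $\Omega$, which contains both $E$ and $L_1$ over $K$.

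Let $F'=K\Omega^\Delta$, so that $F\subset F'$. By Lemma A.2, $E$ and $\Omega^\Delta$ are linearly disjoint over $E^\Delta=C$. The tower property of linear disjointness then shows that
$$E\text{ and }F'\text{ are linearly disjoint over }F.\tag{10}$$

The matrices $Z_n$ and $\bar Z_n$ are invertible solutions of the same system (5). So the invertible matrix $Z_n^{-1}\bar Z_n$ has entries in $\Omega^\Delta$. Consequently,
$$\text{the entries of }Z_n\text{ and the entries of }\bar Z_n\text{ have the same }F'\text{-span}.\tag{11}$$

**Step 3. Two dimension counts.** Let $V_d$ be the $F'$-span of the monomials of degree at most $d$ in the entries of $Z_N$. It contains $\Lambda_d$, so (10) gives $\dim_{F'}V_d\ge|\Lambda_d|$. By (11), $V_d$ is also spanned by the monomials of degree at most $d$ in the entries of $\bar Z_N$. By Lemma 5.2(2), these are $K$-linear combinations of $\bar\Lambda_d$. Thus $\bar\Lambda_d$ spans $V_d$ and has at most $\dim_{F'}V_d$ members. Hence
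$$\bar\Lambda_d\text{ is linearly independent over }F'.\tag{12}$$

Next, (6), (9) and (11) give $F'(\bar Z_N)=F'(Z_N)$ and
$$F'(\bar Z_N)(\bar T_n)=F'(\bar Z_n)=F'(Z_n)=F'(Z_N)(T_n).$$
By (10) and Lemma 5.1(1), the last field has transcendence degree $|T_n|$ over $F'(Z_N)$. Hence
$$\bar T_n\text{ is algebraically independent over }F'(\bar Z_N).\tag{13}$$

**Step 4. Conclusion.** Consider the products of a member of $\bigcup_d\bar\Lambda_d$ with a monomial in $\bar T$. They span $K[\bar Z_N,\bar T]$ over $K$. By (12) and (13), they are linearly independent over $F'$. So this ring, and therefore its fraction field $L_1$, is linearly disjoint from $F'$ over $K$. It follows that
$$L_1^\Delta\subset L_1\cap F'=K,\qquad\text{and so}\qquad L_1^\Delta=K^\Delta=k.$$
The $D_K$-subfield of $L_1$ generated over $K$ by the entries of $\bar Y$ is a PPV extension for $M$. ∎

### 6.2. Proof of Theorem 2.3

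**Case 1.** By Lemma A.2, applied to the derivations $\Pi$, the fields $K_0$ and $k$ are linearly disjoint over $k_0$. Let $R\subset K$ be the $\Pi$-algebra generated by a finite set $S$. Apply Lemma 5.3 with $(K_0,k,k_0)$ in place of $(C,K,k)$. The resulting ring $(R_0\otimes_{k_0}k)[1/\beta]$ is $\Pi$-stable, so it contains $R$.

By assumption there is a $k_0$-homomorphism $f_0:R_0\to k_0$. The map $f_0\otimes\mathrm{id}$ commutes with $\Pi$ and extends to the localization. Together with $s=(\pi|_\Pi)^{-1}$, it gives a $k$-point of $R$.

**Case 2.** Since $\operatorname{Der}_k(K)\cong\Delta$ has finite dimension, $K/k$ has a finite transcendence basis $x=(x_1,\dots,x_n)$. The map $\delta\mapsto(\delta x_i)_i$ is a bijection $\Delta\to K^n$. Put
$$\Pi=\{\xi\in\pi^{-1}(D_k):\ \xi x_i\in k\text{ for all }i\}.$$
This space is closed under brackets, and $\xi\mapsto(\pi\xi,(\xi x_i)_i)$ maps it bijectively onto $D_k\oplus k^n$. So $\Pi$ is a splitting.

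Let $R\subset K$ be the $\Pi$-algebra generated by $a_1,\dots,a_m$. Choose $p_j\in k[x][t]$ with $p_j(a_j)=0$ and $p_j'(a_j)\ne0$. Differentiating these equations shows that
$$R'=k\big[x,\ a_j,\ 1/p_j'(a_j)\ :\ 1\le j\le m\big]$$
is $\Pi$-stable, so it contains $R$. By assumption there is a $k$-homomorphism $f:R'\to k$.

For $\partial\in D_k$, define $s(\partial)\in\Pi$ by $\pi s(\partial)=\partial$ and $s(\partial)x_i=\partial f(x_i)$. The map $s$ is $k$-linear. It preserves brackets because $s(\partial)s(\partial')x_i=\partial\partial'f(x_i)$.

The map $\eta=f\circ s(\partial)-\partial\circ f$ is a derivation $R'\to k$ along $f$, and it vanishes on $k[x]$. Applying it to $p_j(a_j)=0$ gives $f(p_j'(a_j))\,\eta(a_j)=0$. Since $p'_j(a_j)$ is a unit of $R'$, we get $\eta(a_j)=0$. Thus $\eta=0$, which is (3). ∎

## Appendix. Three standard facts

**Lemma A.1.** *Let $\delta$ be a derivation of a $\mathbb Q$-algebra $S$, and let $I$ be a $\delta$-stable ideal. Then every prime $\mathfrak p$ minimal over $I$ is $\delta$-stable.*

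*Proof.* The map $a\mapsto\sum_n(\delta^na\bmod\mathfrak p)\,t^n/n!$ is a ring homomorphism from $S$ to the domain $(S/\mathfrak p)[[t]]$. Its kernel is a $\delta$-stable prime between $I$ and $\mathfrak p$, so it equals $\mathfrak p$. ∎

**Lemma A.2.** *Let $\Delta$ be any family of derivations of a field $\Omega$, and let $E$ be a $\Delta$-stable subfield. Then $E$ and $\Omega^\Delta$ are linearly disjoint over $E^\Delta$.*

*Proof.* Suppose that some constants $c_i$, linearly independent over $E^\Delta$, satisfy a nontrivial relation $\sum a_ic_i=0$ over $E$. Take a shortest such relation, with one coefficient equal to $1$. Applying any $\delta\in\Delta$ gives a shorter relation, so all $a_i$ lie in $E^\Delta$. This is a contradiction. ∎

**Lemma A.3** (Dickson). *Every $A\subset\mathbb N^q$ has a finite subset $U$ with $A\subset U+\mathbb N^q$.*

*Proof.* By Hilbert's basis theorem, finitely many of the monomials $x^\alpha$, $\alpha\in A$, generate the ideal $(x^\alpha:\alpha\in A)$ of $\mathbb Q[x_1,\dots,x_q]$. Every monomial in this ideal is divisible by one of them. ∎
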